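# Nested Λ-coalescents: a universal law of large numbers and uniqueness of the entrance from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Schertzer proved that the rescaled distribution of species masses in the nested Kingman coalescent converges in law to the solution of a coagulation-transport equation. We prove a non-asymptotic version for arbitrary Λ-coalescents at both levels and arbitrary initial states. The relative error at time $t$ is $O(\sqrt t)$, and this order is optimal. We deduce the speed of coming down from infinity in $L^2$, and almost surely under a mild condition. We also prove that the process started from infinity is unique, and we classify all infinite-population solutions of the equation. These results answer the six numbered conjectures of Lambert and Schertzer.

## 1. Introduction

### 1.1 The model and the equation

In a Λ-coalescent with $j$ blocks, each given set of $k\ge2$ blocks merges at rate $\beta_{j,k}=\int p^{k-2}(1-p)^{j-k}\Lambda(dp)$. Fix nonzero finite measures $\Lambda_{\rm s},\Lambda_{\rm g}$ on $[0,1]$, and let $\ell$ be the larger of their total masses.

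In the *nested coalescent* [BDLS], species merge as a $\Lambda_{\rm s}$-coalescent and pool their genes when they do. Within each species, genes merge as an independent $\Lambda_{\rm g}$-coalescent. If species $a$ has $N_t(a)\ge1$ genes, the state is the finite point measure
$$\xi_t=\sum_a\delta_{N_t(a)}.$$
There are $S_t=\langle\xi_t,1\rangle$ species and $\rho_t=\langle\xi_t,x\rangle$ genes. A Markov process $(\xi_t)_{t>0}$ with these rates *starts from infinity* if $S_t\to\infty$ a.s. as $t\downarrow0$. The nested Kingman coalescent is the case $\Lambda_{\rm s}=\delta_0$, $\Lambda_{\rm g}=c\delta_0$.

Extending integrands to $p=0$ by continuity, put
$$\sigma(x)=\int\frac{e^{-px}-1+px}{p^2}\,\Lambda_{\rm s}(dp),\qquad \psi(x)=\int\frac{e^{-px}-1+px}{p^2}\,\Lambda_{\rm g}(dp).\tag{1}$$
Let $\Theta_t$ and $\Phi_t$ be the flows of $\dot x=-\sigma(x)$ and $\dot x=-\psi(x)$, extended to $[0,\infty]$ by monotone limits. Write $\theta(t)=\Theta_t(\infty)$ and $\phi(t)=\Phi_t(\infty)$. *Grey's condition* for $\psi$ is $\int^\infty dx/\psi(x)<\infty$. It is equivalent to $\phi(t)<\infty$ for $t>0$.

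Write $|n|$ for the total mass of a measure $n$. We study
$$\partial_tn=\partial_x(\psi n)+K(n),\qquad K(n)=\sum_{k\ge2}c_k(|n|)\,n^{*k}-\sigma'(|n|)\,n,\qquad c_k=\frac{|\sigma^{(k)}|}{k!}.\tag{E}$$
Here $K$ is the coagulation operator of Bertoin and Le Gall [BL]; see also [ILP]. A *solution* is a family of nonzero finite measures on $[0,\infty)$ such that
$$\langle n_t-n_s,f\rangle=\int_s^t\big(\langle K(n_u),f\rangle-\langle n_u,\psi f'\rangle\big)\,du$$
for every $f\in C^1$ with $f$ and $\psi f'$ bounded. When $\sigma(x)=x^2/2$, one has $|n_t|=2/(t+\delta)$, and (E) is equivalent to the equation of [LS] for $\mu_t=n_t/|n_t|$:
$$\partial_t\mu=\partial_x(\psi\mu)+(t+\delta)^{-1}(\mu*\mu-\mu).$$

An *infinite-population solution* is a solution on $t>0$ with $|n_t|\to\infty$ as $t\downarrow0$. It is a *dust* solution if $n_t/|n_t|\to\delta_0$, and is *proper* otherwise.

Let $H(y)=1-e^{-y}$ and $Ln(\lambda)=\int H(\lambda x)\,n(dx)$. A *Bernstein function* is a finite function $b_0+b_1x+\int H(\lambda x)\pi(d\lambda)$ with $b_0,b_1,\pi\ge0$. Let $\mathcal B$ consist of the Bernstein functions and the constant $\infty$. This set is closed under pointwise limits on $(0,\infty)$: see [SSV, Ch. 3] for finite limits, and note that by concavity and monotonicity a limit that is infinite somewhere is infinite everywhere.

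### 1.2 Previous results

For the nested Kingman coalescent, Lambert and Schertzer [LS] proved convergence in law of the rescaled empirical measure, both from infinity and from large finite populations satisfying moment assumptions. They, and Blancas, Rogers, Schweinsberg and Siri-Jégousse [BRSS], proved that $t^2\rho_t$ converges in probability to a constant. To my knowledge these are the best previous small-time results for the model. The speed of a single Λ-coalescent is due to [BBL]. Gui [Gui] studies the different model with a Yule species tree.

For $\sigma(x)=x^2/2$, [LS] proves uniqueness of the proper solution when $\psi$ is a (sub)critical branching mechanism satisfying Grey's condition. For $\psi(x)=cx^\gamma$, it proves uniqueness of the proper McKean–Vlasov solution and constructs infinitely many dust solutions. Finite-population well-posedness for locally Lipschitz $\psi$ is proved in [ALS].

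Section 1.7 of the arXiv version of [LS] makes six conjectures:

1. Weak and McKean–Vlasov solutions coincide.
2. The proper solution is unique for every convex $\psi$ satisfying Grey's condition.
3. The convergence theorems extend to Λ-coalescing genes.
4. The nested Kingman coalescent has a unique entrance law from infinity.
5. Every dust solution is a scaling limit of the nested Kingman coalescent.
6. The results extend to Λ-coalescing species, with the operator $K$.

### 1.3 New results

Put $\omega(t)=e^{3\ell t}-2e^{-2\ell t}+1$. Then $\omega(t)\le10\ell t$ when $\ell t\le1/3$.

**Theorem 1.**

**(a)** Let $\Lambda_{\rm s}$, $\Lambda_{\rm g}$ and the finite initial state $\xi_0$ be arbitrary. Let $n$ solve (E) with $n_0=\xi_0$. For every $t$ and every Bernstein function $f\not\equiv0$,
$$\mathbb E\left[\left(\frac{\langle\xi_t,f\rangle}{\langle n_t,f\rangle}-1\right)^2\right]\le\omega(t).\tag{2}$$

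**(b)** Suppose $\sigma$ and $\psi$ satisfy Grey's condition. Then (2) holds for the process started from infinity, with $n$ the unique proper solution. In particular, $R(t)=\langle n_t,x\rangle$ satisfies
$$\mathbb E\big[(\rho_t/R(t)-1)^2\big]\le\omega(t),\qquad \theta(t)\phi(t)\le R(t)\le\theta(t/2)\phi(t/2).$$

**(c)** If moreover $\int^\infty(1/\sigma(x)+1/\psi(x))\log x\,dx<\infty$, then $\rho_t/R(t)\to1$ almost surely as $t\downarrow0$.

Taking $f=1$ and $f=H(\lambda x)$ compares the Laplace transforms of $\xi_t/S_t$ and $n_t/|n_t|$ at every scale, with the same error bound. This gives Conjectures 3 and 6 in a form that needs no scale invariance. The order $t$ in (2) cannot be improved: for Kingman species, $(tS_t/2-1)/\sqrt t$ has a nondegenerate Gaussian limit [Gr].

**Theorem 2** (Conjecture 4). If $\sigma$ and $\psi$ satisfy Grey's condition, the nested coalescent started from infinity exists and is unique in law.

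Proposition 12 proves the corresponding statement on every deterministic species tree.

In the next theorem, $\sigma$ may be any nonzero critical branching mechanism. That is, $\Lambda_{\rm s}$ in (1) may be any nonzero measure on $[0,\infty)$ with $\int(1+p)^{-1}\Lambda_{\rm s}(dp)<\infty$.

**Theorem 3** (Conjectures 1 and 2). Let $\psi$ be any increasing homeomorphism of $[0,\infty)$.

**(a)** Each nonzero finite measure $n_0$ determines a unique solution of (E). If $\sigma(x)=x^2/2$, every solution, with finite or infinite population, is a McKean–Vlasov solution in the sense of [LS].

**(b)** Suppose $\psi$ is convex and $\sigma$ satisfies Grey's condition. Every infinite-population solution has a *trace* $B=\lim_{t\downarrow0}Ln_t\in\mathcal B$. It is proper exactly when $B\equiv\infty$.

- If $\psi$ satisfies Grey's condition, the trace is a bijection from these solutions onto $\mathcal B$. So there is exactly one proper solution.
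- Otherwise, the trace is a bijection onto $\{B\in\mathcal B:B(0+)=0\}$. So there is no proper solution.

We write $n^B$ for the solution with trace $B$.

**Corollary 4.** Suppose $\sigma,\psi$ in (1) are regularly varying at infinity with indices $\alpha,\gamma\in(1,2]$. This covers Kingman and Beta coalescents at either level. Put $\bar\alpha=1/(\alpha-1)$ and $\bar\gamma=1/(\gamma-1)$. There is a unique law on $[1,\infty)$ satisfying
$$\Upsilon\overset d=\big(1-U+U(\Upsilon_1+\dots+\Upsilon_J)^{1-\gamma}\big)^{-\bar\gamma}.\tag{3}$$
Here $U$ is uniform on $[0,1]$, $\mathbb P(J=k)=\bar\alpha\left|\binom\alpha k\right|$ for $k\ge2$, the $\Upsilon_i$ are copies of $\Upsilon$, and all are independent. For the process started from infinity, almost surely as $t\downarrow0$,
$$\frac1{S_t}\sum_a\delta_{N_t(a)/\phi(t)}\to\mathcal L(\Upsilon)\ \text{ weakly},\qquad \frac{\rho_t}{\theta(t)\phi(t)}\to\mathbb E\Upsilon<\infty.$$

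For $\alpha=\gamma=2$, (3) is the equation of [BRSS] for $2\Upsilon$. Even in the Kingman case, the almost sure convergence and the rate in (2) strengthen [LS] and [BRSS].

**Corollary 5** (Conjecture 5). Consider nested Kingman coalescents indexed by $j$, with finite deterministic initial states. Let $\varepsilon_j\to0$ and $\tilde\xi^j_t=\varepsilon_j\sum_a\delta_{\varepsilon_jN^j_{\varepsilon_jt}(a)}$.

If $|\tilde\xi_0^j|\to\infty$ and $L\tilde\xi^j_0\to B$, then $\tilde\xi^j_t\to n^B_t$ weakly, together with first moments. The convergence is in probability, locally uniformly in $t>0$. Every $B\in\mathcal B$ arises in this way.

If instead $\tilde\xi_0^j\to n_0\ne0$ weakly, then $\tilde\xi^j$ converges weakly to the solution started from $n_0$, in probability and locally uniformly in $t\ge0$. No moment assumption is needed.

**Sources of the methods.** Marked trees, the maximal marking, the comparison with merging first or last, and the Laplace transform of the equation come from [LS]. The Duhamel argument is standard; compare [ALS]. The parametrisation by $\mathcal B$ is analogous to the description of eternal solutions of pure coagulation in [B, MP]. The superprocess in Section 4 is a two-level branching process in the spirit of [DH]. The main new ingredients are the time-shift comparison in Lemma 6, the generator estimates in Section 4, and the moment and coupling arguments in Section 5.

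## 2. A time-shift comparison

A *history* on a time interval is a right-continuous, piecewise constant family of finite nonempty sets $V_t$ of species. It has finitely many changes on compact subintervals, and each change comes with a surjection $V_{t-}\to V_t$ that describes the merger. For $s\le t$, define two maps from $[0,\infty]^{V_s}$ to $[0,\infty]^{V_t}$:

- $C_{s,t}$ adds the masses of species that merge.
- $F_{s,t}$ does the same, and also lets each mass follow the flow $\Phi$ between mergers.

Both maps are continuous and nondecreasing, and both compose over adjacent intervals. Let $\Phi_h$ act coordinatewise, and write
$$x\prec_hy\quad\text{if}\quad\Phi_hy\le x\le y.$$

**Lemma 6.** Let $\psi$ be convex, and write $C=C_{s,t}$ and $F=F_{s,t}$. Then
$$\Phi_hC\le C\Phi_h,\qquad\Phi_hF\le F\Phi_h,\qquad\Phi_{t-s}C\le F\le C\Phi_{t-s}\le C.\tag{4}$$
If $x\prec_hy$, then $Cx\prec_hCy$ and $Fx\prec_hFy$. If also $t-s=h$, then $Fx\prec_hC\Phi_hy$.

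*Proof.* Since $\psi$ is superadditive, $z(h)=\Phi_hx+\Phi_hy$ satisfies $\dot z\ge-\psi(z)$. Hence $\Phi_h(x+y)\le\Phi_hx+\Phi_hy$, which is the first inequality. It says that moving a flow step from before an addition to after it decreases the result. Since $F$ is a finite composition of flow steps and additions, the rest of (4) follows.

The first two claims about $\prec_h$ follow from (4) and monotonicity. For the last one,
$$\Phi_hC\Phi_hy\le\Phi_hCx\le Fx\le C\Phi_hy.\qquad\square$$

For laws on $[0,\infty]$, let $\le$ be the stochastic order, let $\Phi_h$ act by push-forward, and define $\prec_h$ as above. Weak convergence on $[0,\infty]$ is equivalent to pointwise convergence of $L$, and it preserves $\prec_h$. Since $\Phi$ is jointly continuous and $[0,\infty]$ is compact,
$$\nu\prec_h\nu'\ \Longrightarrow\ |L\nu(\lambda)-L\nu'(\lambda)|\le\sup_x\big(H(\lambda x)-H(\lambda\Phi_hx)\big)\xrightarrow[h\to0]{}0.\tag{5}$$

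We will also use the following fact: monotone functions that converge on a dense set to a continuous function converge locally uniformly.

## 3. The equation: proof of Theorem 3

Expanding the exponential in (1) gives
$$\sum_{k\ge2}c_k(v)y^k=\sigma(v-y)-\sigma(v)+y\sigma'(v),\qquad0\le y\le v.$$
Since $\sigma'(0)=0$, it follows that
$$\langle K(n),1\rangle=-\sigma(|n|),\qquad LK(n)=-\sigma(Ln),\qquad\sum_kk\,c_k(v)v^{k-1}=\sigma'(v).\tag{6}$$

Fix a positive solution $v$ of $\dot v=-\sigma(v)$. Set
$$q_k(u)=c_k(v_u)v_u^{k-1},\qquad q(u)=\sum_kq_k(u)=\sigma'(v_u)-\sigma(v_u)/v_u.$$
Build a random history backwards from one species at time $t$. At time $u$, each species independently splits into $k$ species at rate $q_k(u)$. There is no explosion on compact intervals, because $\sum kq_k=\sigma'(v)$ is locally bounded.

Give the species at time $s$ i.i.d. masses $x$ with law $\nu$. Let $P_{s,t}\nu$ be the law of $F_{s,t}x$, and $Q_{s,t}\nu$ the law of $C_{s,t}x$. These operators on laws on $[0,\infty]$ are monotone and weakly continuous. By the branching property they compose over adjacent intervals. For convex $\psi$, (4) holds on every realisation, so Lemma 6 holds with $P,Q$ in place of $F,C$.

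**Lemma 7.** A family $n$ of nonzero finite measures on $[0,\infty)$ solves (E) if and only if $v_t=|n_t|$ solves $\dot v=-\sigma(v)$ and $\mu_t=n_t/v_t$ satisfies $\mu_t=P_{s,t}\mu_s$ for $s\le t$. In that case
$$n_t=\Phi_{t-s}n_s+\int_s^t\Phi_{t-u}K(n_u)\,du.\tag{7}$$

*Proof.* Let $\mu_t=P_{s,t}\mu_s$ and $e(u,t)=\exp(-\int_u^tq)$. Conditioning on the first split gives
$$\mu_t=e(s,t)\Phi_{t-s}\mu_s+\int_s^te(u,t)\sum_kq_k(u)\,\Phi_{t-u}(\mu_u^{*k})\,du.\tag{8}$$
Differentiating against a test function gives $\partial_t\mu=\partial_x(\psi\mu)+\sum q_k(\mu^{*k}-\mu)$. Hence $v\mu$ solves (E).

Conversely, let $n$ solve (E). Testing against $1$ and against $C^1_c[0,\infty)$ shows that $n$ is weakly continuous and that $\dot v=-\sigma(v)$. So $u\mapsto\langle n_u,f\rangle$ is $C^1$ for every test function $f$.

Take $f\in C_c^1(0,\infty)$ and put $f_u=f\circ\Phi_{t-u}$. In the coordinate $\int_1^xdz/\psi(z)$, the flow is a translation. Therefore $f_u$ is a test function, and
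$$\partial_uf_u=\psi f_u'=(\psi f')\circ\Phi_{t-u}.$$
This derivative is continuous in $u$ in the supremum norm. The product rule gives $\frac d{du}\langle n_u,f_u\rangle=\langle K(n_u),f_u\rangle$. The same identity holds for $f=1$, and (7) follows.

For measures of equal mass $v$, (6) gives $\|K(n)-K(n')\|\le2\sigma'(v)\|n-n'\|$ in total variation. By (7) and Gronwall's lemma, $n_s$ determines the solution at later times. It must therefore be the solution constructed above. $\square$

*Proof of Theorem 3(a).* Lemma 7 gives existence and uniqueness.

Now let $\sigma(x)=x^2/2$, so that $q_2(u)=1/(u+\delta)$, and let $\mu$ be a normalised solution. Start a process at time $s$ with law $\mu_s$. Let it follow $\Phi$, and at rate $q_2(u)$ let it jump by an independent amount with law $\mu_u$. Conditioning on the last jump shows that its marginals $\nu_t$ satisfy
$$\nu_t=e(s,t)\Phi_{t-s}\mu_s+\int_s^te(u,t)q_2(u)\Phi_{t-u}(\nu_u*\mu_u)\,du.$$
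By (8) and Gronwall's lemma, $\nu_t=\mu_t$. Thus the jump law equals the marginal law, which is the McKean–Vlasov condition of [LS]. These processes are consistent in $s$, so Kolmogorov's theorem covers $\delta=0$. $\square$

From now on $\psi$ is convex. Equation (8) holds for $Q$ with $\Phi$ replaced by the identity. Together with (6), it gives
$$v_t\,LQ_{s,t}\nu=\Theta_{t-s}(v_s\,L\nu).\tag{9}$$
Taking $\nu=\delta_1$ and $\lambda\downarrow0$ shows that the mean number of species at time $s$ in the random history is $v_s/v_t$.

Let $\mathcal F=\{1,\ x,\ H(\lambda x):\lambda>0\}$. These functions are nondecreasing and subadditive. So whenever $\mu_t=P_{s,t}\mu_s$ and $n=v\mu$, (4) gives
$$\langle n_t,f\rangle\le\langle n_s,f\circ\Phi_{t-s}\rangle\le\langle n_s,f\rangle,\qquad f\in\mathcal F.\tag{10}$$

For the rest of this section, $\sigma$ satisfies Grey's condition and $v=\theta$. This is the total mass of every infinite-population solution.

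**Lemma 8.** For each $B\in\mathcal B$ there are laws $(\mu_t^B)_{t>0}$ on $[0,\infty]$ with $\mu^B_t=P_{s,t}\mu_s^B$ and $\theta(t)L\mu^B_t\to B$ as $t\downarrow0$. Moreover,
$$r_j\to0,\quad\theta(r_j)L\nu_j\to B\quad\Longrightarrow\quad P_{r_j,t}\nu_j\to\mu_t^B.\tag{11}$$

*Proof.* Sequences as on the left of (11) exist, because $e^{-B/\theta(r)}$ is the Laplace transform of a law on $[0,\infty]$. For any such sequence, (9) gives $Q_{r_j,t}\nu_j\to\tau_t$, where
$$\theta(t)L\tau_t=\Theta_t\circ B,\qquad\tau_t=Q_{s,t}\tau_s.$$
Since $P_{r,s}\tau_r\le\tau_s$, the laws $P_{s,t}\tau_s$ decrease as $s\downarrow0$. Call their limit $\mu_t^B$. Continuity gives $\mu^B_t=P_{s,t}\mu^B_s$, and (4) gives
$$\mu_t^B\prec_t\tau_t.\tag{12}$$

By (10), $B'=\lim_{s\downarrow0}\theta(s)L\mu_s^B$ exists. By (12) and Lemma 6, $Q_{s,t}\mu_s^B\prec_s\tau_t$. Letting $s\downarrow0$ and using (5) and (9) gives $\Theta_t\circ B'=\Theta_t\circ B$. Since $\Theta_t$ is injective, $B'=B$.

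Finally, for $r_j<s<t$, (4) gives $P_{r_j,s}\nu_j\prec_sQ_{r_j,s}\nu_j$. By Lemma 6,
$$P_{r_j,t}\nu_j\prec_sP_{s,t}Q_{r_j,s}\nu_j.$$
So every limit point $\mu'$ of the left side satisfies $\mu'\prec_sP_{s,t}\tau_s$. Letting $s\downarrow0$ and using (5) gives $\mu'=\mu^B_t$. $\square$

*Proof of Theorem 3(b).* The trace $B$ of a solution exists by (10). Applying (11) with $\nu_j=\mu_{r_j}$ shows that $\mu=\mu^B$.

Conversely, by Lemma 7, $\theta\mu^B$ is a solution exactly when it gives no mass to $\infty$. If $\psi$ satisfies Grey's condition, this always holds, because $F_{s,t}$ is finite-valued for $s<t$. Otherwise $\Phi_t(\infty)=\infty$, and (12) gives
$$\mu_t^B(\{\infty\})=\tau_t(\{\infty\})=\Theta_t(B(0+))/\theta(t).$$
This vanishes exactly when $B(0+)=0$.

If $B$ is finite, then $L\mu_t^B\to0$, so the solution is dust. If $B\equiv\infty$, then $\tau_t=\delta_\infty$, so $\mu_t^\infty$ is carried by $[\phi(t),\infty]$ and does not tend to $\delta_0$. $\square$

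**Lemma 9.** Let $\sigma$ and $\psi$ satisfy Grey's condition, and let $f\in\mathcal F$. Then $t\mapsto\langle n^B_t,f\rangle$ is finite and continuous. If solutions $n^j$ satisfy $|n_0^j|\to\infty$ and $Ln^j_0\to B$, then $\langle n_t^j,f\rangle\to\langle n_t^B,f\rangle$ locally uniformly in $t>0$.

*Proof.* For $t\in[t_0,t_1]$, $r\le t_0/2$ and any $\nu$, (4) gives
$$P_{r,t}\nu\le Q_{t_0/2,\,t_1}\delta_{\phi(t_0/2)}.$$
The right side has finite mean, so these laws are uniformly integrable. With weak continuity, this proves the first claim.

Define $r_j\to0$ by $\theta(r_j)=|n_0^j|$. By (11) and uniform integrability, $\langle n^j_{t-r_j},f\rangle\to\langle n^B_t,f\rangle$. These functions of $t$ are monotone by (10). The convergence is therefore locally uniform, and the shift by $r_j$ can be dropped. $\square$

## 4. Proof of Theorem 1

The idea is to run the equation from the current random state for the remaining time. We show that the resulting process is almost a martingale and has small quadratic variation.

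### 4.1 Generator estimates

For $y>0$ and $0\le d\le y$, we have $yH'(y)\le H(y)$ and
$$H(y)-H(y-d)\le\frac dyH(y),\qquad 0\le H(y)-H(y-d)-dH'(y)\le\frac{d^2}{y^2}H(y).\tag{13}$$
The first inequality is concavity. The middle expression in the second equals $e^{-y}(e^d-1-d)$, and $(e^d-1-d)/d^2$ is increasing.

In a Λ-coalescent, a given pair of blocks merges at total rate $|\Lambda|$. Thus, for $\Lambda\in\{\Lambda_{\rm s},\Lambda_{\rm g}\}$,
$$\sum_k\binom jk\beta_{j,k}(k-1)^2\le\sum_k\binom jk\beta_{j,k}\,k(k-1)\le\ell j^2.\tag{14}$$

Let $z_1,\dots,z_j\in[0,1]$ have sum $Z$. Then
$$0\le e^{-pZ}-\prod_i(1-pz_i)\le\sum_i(e^{-pz_i}-1+pz_i)\le p^2Z/2.$$
Let $\psi_\Lambda$ be the function associated with $\Lambda$ in (1). It follows that
$$\begin{aligned}\sum_{|I|\ge2}\beta_{j,|I|}\Big(\sum_{i\in I}z_i-1+\prod_{i\in I}(1-z_i)\Big)&=\int\frac{pZ-1+\prod_i(1-pz_i)}{p^2}\,\Lambda(dp)\\&\in\big[\psi_\Lambda(Z)-\ell Z/2,\ \psi_\Lambda(Z)\big].\end{aligned}\tag{15}$$
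Take $\Lambda=\Lambda_{\rm g}$ and all $z_i=1$. The mean rate of gene loss $\chi(j)=\sum_k\binom jk\beta_{j,k}(k-1)$ then satisfies
$$\psi(j)-\ell j/2\le\chi(j)\le\psi(j).\tag{16}$$

Let $\mathcal G$ be the generator of $\xi$, with jump rates $r(\xi,\xi')$, and put
$$\Gamma Y(\xi)=\sum_{\xi'}r(\xi,\xi')\big(Y(\xi')-Y(\xi)\big)^2.$$
Let $n^\xi$ be the solution of (E) started from $\xi$. For $z\ge0$, the equation gives
$$\partial_hLn_h^\xi(z)=-\langle n_h^\xi,ze^{-zx}\psi(x)\rangle-\sigma(Ln^\xi_h(z)).\tag{17}$$
Let $D_\xi(z)$ be its value at $h=0$. For fixed $\xi$, the derivative (17) is bounded uniformly in $h$ and $z$. This follows from (10) and $ze^{-zx}\psi(x)\le\psi(x)/x\le\ell x/2$.

**Lemma 10.**

(i) Let $g$ be concave and nondecreasing with $g(0)=0$, and let $Y(\xi)=\langle\xi,g\rangle$. Then
$$\Gamma H(Y)\le\ell H(Y)^2,\qquad-\ell H(Y)\le\mathcal GH(Y)-H'(Y)\,\mathcal GY\le0.$$

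(ii) For each $z\ge0$, $\big|\mathcal G[L\xi(z)]-D_\xi(z)\big|\le\ell\,L\xi(z)$.

*Proof.* (i) Put $y_a=g(N(a))$. Each jump decreases $Y$ by some $d\in[0,Y]$.

A merger of $k$ genes in species $a$ has $d\le y_a(k-1)/N(a)$. By (14), gene mergers contribute at most $\ell\sum_ay_a^2$ to $\Gamma Y$.

For a merger of a set $I$ of species, let $\Sigma=\sum_Iy_a$. Then $d\le\Sigma-\max_Iy_a$, and so
$$d^2\le\Sigma\big(\Sigma-\max_Iy_a\big)\le\Sigma^2-\sum_Iy_a^2=\sum_{a,a'\in I,\ a\ne a'}y_ay_{a'}.$$
Each pair of species merges at rate at most $\ell$. So species mergers contribute at most $\ell\sum_{a\ne a'}y_ay_{a'}$.

Altogether $\Gamma Y\le\ell Y^2$. Both claims now follow from (13).

(ii) Put $z_a=H(zN(a))$ and $Z=\sum z_a=L\xi(z)$. By (15), species mergers contribute $-\sigma(Z)$ to the drift of $Z$, with an error in $[0,\ell Z/2]$.

By (13) and (14), gene mergers in species $a$ contribute $-ze^{-zN(a)}\chi(N(a))$, with an error in $[-\ell z_a,0]$. Replacing $\chi$ by $\psi$ adds an error in $[0,\ell z_a/2]$, by (16) and $yH'(y)\le H(y)$. The total error lies in $[-\ell Z,\ell Z]$. $\square$

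### 4.2 Proof of part (a)

Let $T_t$ be the semigroup of the continuous-state branching process with mechanism $\psi$. It is a conservative Feller semigroup on $[0,\infty)$, and it maps $z\mapsto e^{-zx}$ to $z\mapsto e^{-z\Phi_tx}$. Hence $L(\Phi_tn)=T_tLn$.

We use the existence theorem for superprocesses [LG, Ch. II], with motion $T$ and branching mechanism $\sigma$. It states that for bounded measurable $w\ge0$, the equation
$$W_tw=T_tw-\int_0^tT_{t-u}\,\sigma(W_uw)\,du$$
has a unique nonnegative solution, and that $(W_t)$ is a semigroup. Moreover, for all $u,\lambda\ge0$ and $\varepsilon>0$ there is a random finite measure $X$ on $[0,\infty)$, with $\mathbb E|X|\le\varepsilon$, such that
$$\mathbb E\,e^{-\langle X,w\rangle}=e^{-\varepsilon W_uw(\lambda)}\quad\text{for all such }w.\tag{18}$$
Applying $L$ to (7) and using (6) shows that $Ln_t=W_tLn_0$ for every solution of (E).

Fix $\lambda>0$ and put $U_u(\xi)=Ln_u^\xi(\lambda)$. This is positive and $C^1$ in $u$. We claim that
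$$-2\ell\,U_u\le\mathcal GU_u-\partial_uU_u\le\ell\,U_u,\qquad\Gamma U_u\le\ell\,U_u^2.\tag{19}$$

To prove this, put $U_u^\varepsilon=H(\varepsilon U_u)/\varepsilon$. Fix $u$, take $X$ as in (18), and let
$$Y(\xi)=\langle X,L\xi\rangle=\langle\xi,g\rangle,\qquad g(x)=\int H(zx)\,X(dz).$$
The random function $g$ satisfies the hypotheses of Lemma 10(i). By (18) and the semigroup property,
$$U^\varepsilon_{u+h}(\xi)=\varepsilon^{-1}\,\mathbb E\,H\big(\langle X,Ln_h^\xi\rangle\big).$$
Since (17) is bounded, we may differentiate at $h=0$ under the expectation. This gives
$$U_u^\varepsilon=\varepsilon^{-1}\mathbb E\,H(Y),\qquad\partial_uU^\varepsilon_u=\varepsilon^{-1}\mathbb E\big[H'(Y)\langle X,D_\xi\rangle\big].$$

Integrating Lemma 10(ii) against $X$ gives $|\mathcal GY-\langle X,D_\xi\rangle|\le\ell Y$. Together with Lemma 10(i) and $YH'(Y)\le H(Y)$, this yields
$$-2\ell H(Y)\le\mathcal GH(Y)-H'(Y)\langle X,D_\xi\rangle\le\ell H(Y).$$
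Taking expectations proves the first part of (19) for $U^\varepsilon$. For the second part, Minkowski's inequality gives
$$\sqrt{\Gamma U_u^\varepsilon}\le\varepsilon^{-1}\mathbb E\sqrt{\Gamma H(Y)}\le\sqrt\ell\,U^\varepsilon_u.$$
As $\varepsilon\downarrow0$, we have $U^\varepsilon\to U$ and $\partial_uU^\varepsilon=e^{-\varepsilon U}\partial_uU\to\partial_uU$. The sums defining $\mathcal G$ and $\Gamma$ are finite, so (19) follows.

Only finitely many states can be reached from $\xi_0$. Let $Z_u=U_{t-u}(\xi_u)$. The forward equation and (19) give
$$\frac d{du}\mathbb EZ_u\ge-2\ell\,\mathbb EZ_u,\qquad\frac d{du}\mathbb EZ_u^2\le3\ell\,\mathbb EZ_u^2.$$
Therefore $\mathbb E[(Z_t/Z_0-1)^2]\le\omega(t)$. Since $Z_0=Ln_t(\lambda)$ and $Z_t=L\xi_t(\lambda)$, this is (2) for $f=H(\lambda x)$.

Dividing $f$ by $\lambda$ and letting $\lambda\downarrow0$ gives (2) for $f=x$. Letting $\lambda\to\infty$ gives it for $f=1$, since the flow never reaches $0$ and so $n_t(\{0\})=0$. Finally, (2) can be written as
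$$\|\langle\xi_t-n_t,f\rangle\|_{L^2}\le\sqrt{\omega(t)}\,\langle n_t,f\rangle.$$
By Minkowski's inequality this extends from $\mathcal F$ to all Bernstein functions. $\square$

### 4.3 Proof of parts (b) and (c)

Let $\xi$ be any nested coalescent started from infinity. Almost surely, $S_r\to\infty$ and $L\xi_r(\lambda)\ge H(\lambda)S_r\to\infty$ as $r\downarrow0$. By Lemma 9,
$$\langle n^{\xi_r}_{t-r},f\rangle\to\langle n_t^\infty,f\rangle\quad\text{a.s.},\qquad f\in\mathcal F.$$
Apply part (a) conditionally on $\xi_r$, and let $r\downarrow0$. Fatou's lemma gives (2) for $f\in\mathcal F$, and hence for all Bernstein functions.

The lower bound on $R$ holds because $n_t^\infty$ has mass $\theta(t)$ and is carried by $[\phi(t),\infty)$. The upper bound is (10) with $s=t/2$. This proves (b).

For (c), the substitutions $x=\theta(t)$ and $x=\phi(t)$ show that $\int_0^1\log^+R(t)\,dt<\infty$. The function $R$ is continuous and nonincreasing, and $R(0+)=\infty$. Fix $b>1$. For all large $k$, choose $t_k\le1$ with $R(t_k)=b^k$. Then
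$$\sum_kt_k=\int_0^1\#\{k:t_k\ge t\}\,dt\le\frac1{\log b}\int_0^1\log^+R(t)\,dt<\infty.$$
By (2) and Borel–Cantelli, $\rho_{t_k}/R(t_k)\to1$ a.s. Since $\rho$ is monotone, every limit point of $\rho_t/R(t)$ lies in $[1/b,b]$. Let $b\downarrow1$ along a sequence. $\square$

## 5. Uniqueness of the entrance from infinity

Fix a deterministic history. A *gene process* on it is a Markov process $N_t\in\{0,1,\dots\}^{V_t}$ whose coordinates evolve as independent $\Lambda_{\rm g}$ block-counting chains and are added at species mergers.

**Lemma 11.** Start a gene process at time $s$ from a deterministic vector $k$. If $b\in V_t$ and $y=F_{s,t}k(b)>0$, then
$$\mathbb EN_t(b)\le e^{\ell t/2}y,\qquad\mathbb E\big[(N_t(b)/y-1)^2\big]\le\omega(t).$$

*Proof.* We may take $s=0$ and ignore species with no genes. Follow the count $N$ of one species between mergers. Put $M_i=\mathbb EN^i$, and let $\hat{\mathbb E}$ denote expectation biased by $N$.

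By (15), $\chi$ is a convex sequence with $\chi(0)=0$, so $\chi(j)/j$ is nondecreasing. Chebyshev's association inequality under $\hat{\mathbb E}$ gives
$$\mathbb E[N\chi(N)]\ge(M_2/M_1)\,\mathbb E\chi(N).$$
Also $\dot M_1=-\mathbb E\chi(N)$, and (14) gives $\dot M_2\le-2\mathbb E[N\chi(N)]+\ell M_2$. Hence
$$\frac d{dt}\log(M_2/M_1^2)\le\ell.$$
At a merger, independent nonnegative counts are added, so the new value of $M_2/M_1^2$ is at most the largest incoming value. Thus $M_2\le e^{\ell t}M_1^2$ for every species at every time.

The function
$$h(x)=\frac{\psi(x)}x=\int\!\!\int_0^1\frac{H(pux)}p\,du\,\Lambda_{\rm g}(dp)$$
is concave and nondecreasing. So $\mathbb E\psi(N)=M_1\hat{\mathbb E}h(N)\le M_1h(e^{\ell t}M_1)$. Convexity gives $\mathbb E\psi(N)\ge\psi(M_1)$. By (16),
$$-M_1h(e^{\ell t}M_1)\le\dot M_1\le-\psi(M_1)+\ell M_1/2.$$
Thus $e^{\ell t}M_1$ is a supersolution of $\dot x=-\psi(x)$, and $e^{-\ell t/2}M_1$ is a subsolution. Both add at mergers. By comparison, $e^{-\ell t}y\le M_1\le e^{\ell t/2}y$. Therefore
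$$\mathbb E\big[(N/y-1)^2\big]\le e^{2\ell t}-2e^{-\ell t}+1\le\omega(t).\qquad\square$$

Call a gene process on $(0,\infty)$ *saturated* if, for all $t$ and $b\in V_t$, $C_{s,t}N_s(b)\to\infty$ a.s. as $s\downarrow0$.

**Proposition 12.** Let $\psi$ satisfy Grey's condition. On every history on $(0,\infty)$, a saturated gene process exists and is unique in law.

*Proof.* **Step 1: concentration.** The vector $F_{s,t}\infty$ decreases, as $s\downarrow0$, to a finite vector $m_t$. It satisfies $m_t=F_{s,t}m_s$ and $m_t\ge\phi(t)$.

Let $N$ be saturated. By (4), $\liminf_{r\downarrow0}F_{r,s}N_r\ge\Phi_s\infty$. Using (4) again,
$$\liminf_{r\downarrow0}F_{r,t}N_r\ge F_{s,t}\Phi_s\infty\ge\Phi_sF_{s,t}\infty\ge\Phi_sm_t.$$
Let $s\downarrow0$. Since also $F_{r,t}N_r\le F_{r,t}\infty$, we obtain $F_{r,t}N_r\to m_t$ a.s. Lemma 11, applied conditionally on $N_r$, and Fatou's lemma give
$$\mathbb E\big[(N_t(b)/m_t(b)-1)^2\big]\le\omega(t).\tag{20}$$

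**Step 2: coupling.** Let $k,k'$ be deterministic initial vectors at time $s$, with all $k(a)\ge1$. Give species $a$ the labelled genes $1,\dots,\max(k(a),k'(a))$, and run the partition-valued process until time $t$. Let $A$ consist of the first $k(a)$ genes of each species $a$, and define $A'$ similarly from $k'$. By sampling consistency, the restrictions to $A$ and $A'$ give gene processes started from $k$ and $k'$. They agree at time $t$ unless some block meets exactly one of $A,A'$.

For a gene $i\in A$ of species $a$, let $\pi_i$ be its block at time $t$, and set
$$u_a=\mathbb E\big[1/|\pi_i\cap A|\big].$$
By exchangeability this does not depend on $i$. The sum $G=\sum_ak(a)u_a$ is the expected total number of genes at time $t$ when starting from $k$.

The number of blocks that meet $A$ but not $A'$ is at most $\sum_{i\in A\setminus A'}1/|\pi_i\cap A|$. Its mean is at most $\sum_a(k(a)-k'(a))^+u_a$.

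A block that meets $A'$ but not $A$ contains some $i'\in A'\setminus A$. For such a gene $i'$, choose $i\in A$ in the same species $a$. By exchangeability,
$$\mathbb P(\pi_{i'}\cap A=\emptyset)\le\mathbb P\big(\pi_{i'}\cap(A\setminus\{i\})=\emptyset\big)=\mathbb P(\pi_i\cap A=\{i\})\le u_a.$$
So the total variation distance between the two laws at time $t$ is at most
$$\sum_a|k(a)-k'(a)|\,u_a.\tag{21}$$

**Step 3: uniqueness.** Let $N^s$ start at time $s$ from $k_s=\lceil m_s\rceil$. For $s\le t/2$, Lemma 11 and (4) bound its expected total count at time $t$ by
$$G^*=e^{\ell t/2}\,|V_{t/2}|\,\phi(t/2).$$
If $N$ is saturated, then (20) and $m_s\ge\phi(s)$ give
$$\mathbb E|N_s(a)-k_s(a)|\le\big(\sqrt{\omega(s)}+1/\phi(s)\big)k_s(a).$$
Average (21) over $k'=N_s$, with $k=k_s$. This gives
$$d_{TV}\big(\mathcal L(N_t),\mathcal L(N_t^s)\big)\le\big(\sqrt{\omega(s)}+1/\phi(s)\big)G^*\xrightarrow[s\downarrow0]{}0.\tag{22}$$
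So the marginals of $N$ are determined. By the Markov property, so is its law.

**Step 4: existence.** The bound $G^*$ makes $N^s_t$ tight as $s\downarrow0$. Choose a subsequence along which these laws converge for every $t=1/j$. The state spaces are countable, so the convergence holds in total variation. The limits are therefore consistent with the transition kernels, and they define a gene process $N$.

Since $m_t\le F_{s,t}k_s\le F_{s,t}\infty$, Lemma 11 and Fatou's lemma give (20) for $N$. As $m_s\ge\phi(s)\to\infty$, it follows that $C_{s,t}N_s(b)\to\infty$ in probability. This quantity is monotone in $s$, so the convergence is almost sure. $\square$

*Proof of Theorem 2.* Under Grey's condition, the standard $\Lambda_{\rm s}$-coalescent on $\mathbb N$ has finitely many blocks at positive times, for instance by Lemma 11 applied to $\Lambda_{\rm s}$. By exchangeability all these blocks are infinite. Hence each species at time $t$ is formed from a number of time-$s$ species that tends to infinity as $s\downarrow0$.

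For existence, run the saturated gene process on this history. By (22), its law up to time $t$ is a measurable function of the history up to time $t$, and all its counts are positive. The resulting process $\xi$ is therefore Markov with the required rates.

For uniqueness, let $\xi$ start from infinity. From time $r$ on, realise it with numbered species: begin with a uniform numbering, renumber uniformly after each species merger, and record the merger maps. These enriched processes are consistent in $r$. Kolmogorov's theorem gives a version of $\xi$ that carries a history on $(0,\infty)$.

The process $S$ is a $\Lambda_{\rm s}$ block-counting chain that tends to infinity at time $0$. Its law is unique by Proposition 12, applied to $\Lambda_{\rm s}$ and the history with one species. Given $S$, the merging groups and the renumberings are independent and uniform. So the history has the law of the randomly numbered standard $\Lambda_{\rm s}$-coalescent.

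The species evolve autonomously. Hence, conditionally on the whole history, the gene counts form a gene process. It is saturated by the first paragraph, since every species has at least one gene. Proposition 12 determines its conditional law, and thus the law of $\xi$. $\square$

The same argument applies when species are ordered by least element, as in [LS].

## 6. Proofs of the corollaries

*Proof of Corollary 4.* **The limit law.** Use hats for the objects associated with $\hat\sigma(x)=\bar\alpha x^\alpha$ and $\hat\psi(x)=\bar\gamma x^\gamma$. Then
$$\hat\theta(t)=t^{-\bar\alpha},\qquad\hat\Phi_t(x)=(t+x^{1-\gamma})^{-\bar\gamma},\qquad\hat q_k(t)=\mathbb P(J=k)/t.$$
The equation is scale invariant and its proper solution is unique. So $\hat\mu_t^\infty=\mathcal L(t^{-\bar\gamma}\Upsilon)$ for some $\Upsilon\ge1$, and $\mathbb E\Upsilon<\infty$ by Lemma 9. Equation (8) becomes
$$t\hat\mu_t=s\,\hat\Phi_{t-s}\hat\mu_s+\int_s^t\sum_k\mathbb P(J=k)\,\hat\Phi_{t-u}(\hat\mu_u^{*k})\,du.$$
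Taking $t=1$ and $s\downarrow0$ gives (3).

Conversely, a solution of (3) on $[1,\infty)$ gives a self-similar family that satisfies this identity with $s=0$, and hence with every $s$. That family is a proper solution. So the solution of (3) is unique.

**Deterministic convergence.** By Karamata's theorem and inversion of regularly varying functions [BGT], $\theta$ and $\phi$ are regularly varying at $0$ with indices $-\bar\alpha$ and $-\bar\gamma$. Since $\Phi_t(x)=\phi(t+\phi^{-1}(x))$, for each $t>0$ we have
$$\Phi_{\varepsilon t}(\phi(\varepsilon)x)/\phi(\varepsilon)\to\hat\Phi_t(x)\qquad(\varepsilon\downarrow0).$$
By monotonicity the convergence is uniform on $[0,\infty]$. The same holds for $\Theta$.

Fix $k$ and put $h=\varepsilon/k$. Define $\eta_1=\delta_\infty$ and $\eta_{j+1}=Q_{jh,(j+1)h}\Phi_h\eta_j$. By (12), $\mu_h^\infty\prec_h\eta_1$. The last assertion of Lemma 6 then gives $\mu_\varepsilon^\infty\prec_h\eta_k$ by induction.

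Divide all masses by $\phi(\varepsilon)$. By (9) and the convergence of the flows, $\eta_k$ converges to the corresponding law $\hat\eta_k$ built with step $1/k$. So each limit point of the rescaled $\mu^\infty_\varepsilon$ lies between $\hat\Phi_{1/k}\hat\eta_k$ and $\hat\eta_k$. The law $\hat\mu_1^\infty$ does too. Letting $k\to\infty$ and using (5) shows that the rescaled $\mu_\varepsilon^\infty$ converges to $\mathcal L(\Upsilon)$.

For $s<1$, Fatou's lemma and (10) give
$$\mathbb E\Upsilon\le\liminf_{\varepsilon\downarrow0}\frac{R(\varepsilon)}{\theta(\varepsilon)\phi(\varepsilon)}\le\limsup_{\varepsilon\downarrow0}\frac{R(\varepsilon)}{\theta(\varepsilon)\phi(\varepsilon)}\le s^{-\bar\alpha}\,\mathbb E\hat\Phi_{1-s}(s^{-\bar\gamma}\Upsilon)\le s^{-\bar\alpha-\bar\gamma}\,\mathbb E\Upsilon.$$
Letting $s\uparrow1$ gives convergence of the means.

**Almost sure convergence.** Let $\varepsilon_j=2^{-j}$. By (2) and Borel–Cantelli, almost surely
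$$\theta(\varepsilon_j)^{-1}\big\langle\xi_{\varepsilon_ju},f(\cdot/\phi(\varepsilon_j))\big\rangle\to u^{-\bar\alpha}\,\mathbb Ef(u^{-\bar\gamma}\Upsilon)$$
for all rational $u>0$ and all $f\in\mathcal F$ with rational $\lambda$. The left side is nonincreasing in $u$, so the convergence is uniform on $[1,2]$. Also $\theta(\varepsilon_ju)/\theta(\varepsilon_j)\to u^{-\bar\alpha}$ and $\phi(\varepsilon_ju)/\phi(\varepsilon_j)\to u^{-\bar\gamma}$ uniformly there. Every small $t$ has the form $\varepsilon_ju$ with $u\in[1,2]$, so both limits follow. $\square$

*Proof of Corollary 5.* In the Kingman case, (E) is invariant under the rescaling that defines $\tilde\xi^j$. Let $n^j$ be the solution started from $\tilde\xi^j_0$. By Theorem 1(a), for $f\in\mathcal F$,
$$\mathbb E\Big[\big(\langle\tilde\xi^j_t,f\rangle/\langle n^j_t,f\rangle-1\big)^2\Big]\le\omega(\varepsilon_jt)\to0.$$
If $|\tilde\xi_0^j|\to\infty$, Lemma 9 gives $\langle n_t^j,f\rangle\to\langle n_t^B,f\rangle$. If $\tilde\xi_0^j\to n_0$, then $|n^j_t|=\Theta_t(|\tilde\xi_0^j|)\to|n_t|$, and $Ln^j_t\to Ln_t$ by (18) and dominated convergence. In both cases, monotonicity in $t$ makes the convergence locally uniform.

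Finally, fix $B\in\mathcal B$. The measures $\theta(r_j)\nu_j$ from the proof of Lemma 8 have masses tending to infinity and transforms tending to $B$. Each is a weak limit on $[0,\infty]$, as $\varepsilon\downarrow0$, of measures $\varepsilon\sum_a\delta_{\varepsilon N(a)}$ with positive integers $N(a)$. A diagonal choice gives initial states with $|\tilde\xi^j_0|\to\infty$ and $L\tilde\xi_0^j(\lambda)\to B(\lambda)$ for rational $\lambda$. By monotonicity this holds for all $\lambda>0$. $\square$

## References

- [ALS] E. Aguilar Anzures, L. F. López Ríos, A. Siri-Jégousse, *Existence and uniqueness for a coagulation-transport equation*, arXiv:2611.26500.
- [B] J. Bertoin, *Eternal solutions to Smoluchowski's coagulation equation with additive kernel and their probabilistic interpretations*, Ann. Appl. Probab. 12 (2002).
- [BBL] J. Berestycki, N. Berestycki, V. Limic, *The Λ-coalescent speed of coming down from infinity*, Ann. Probab. 38 (2010).
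- [BDLS] A. Blancas, J.-J. Duchamps, A. Lambert, A. Siri-Jégousse, *Trees within trees: simple nested coalescents*, Electron. J. Probab. 23 (2018).
- [BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
- [BL] J. Bertoin, J.-F. Le Gall, *Stochastic flows associated to coalescent processes III: Limit theorems*, Illinois J. Math. 50 (2006).
- [BRSS] A. Blancas, T. Rogers, J. Schweinsberg, A. Siri-Jégousse, *The nested Kingman coalescent: speed of coming down from infinity*, Ann. Appl. Probab. 29 (2019), 1808–1836.
- [DH] D. Dawson, K. Hochberg, *A multilevel branching model*, Adv. Appl. Probab. 23 (1991).
- [Gr] R. Griffiths, *Asymptotic line-of-descent distributions*, J. Math. Biol. 21 (1984).
- [Gui] T. Gui, *The Yule-Λ nested coalescent: distribution of the number of lineages*, arXiv:2401.02233.
- [ILP] G. Iyer, N. Leger, R. Pego, *Limit theorems for Smoluchowski dynamics associated with critical continuous-state branching processes*, arXiv:1212.6451.
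- [LG] J.-F. Le Gall, *Spatial Branching Processes, Random Snakes and Partial Differential Equations*, Birkhäuser, 1999.
- [LS] A. Lambert, E. Schertzer, *Coagulation-transport equations and the nested coalescents*, Probab. Theory Related Fields 176 (2020), 77–147; arXiv:1807.09153.
- [MP] G. Menon, R. Pego, *The scaling attractor and ultimate dynamics for Smoluchowski's coagulation equations*, arXiv:nlin/0609026.
- [SSV] R. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., De Gruyter, 2012.
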